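\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\T}{\top}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\toP}{\xrightarrow{\ \Pb\ }}
\newcommand{\toD}{\xrightarrow{\ d\ }}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{The Exact Maximum Likelihood Estimator of a Multivariate Diffusion under High-Frequency Sampling: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

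\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \citet{Nguyen2026} on the exact maximum likelihood estimator (MLE) of a multivariate ergodic diffusion whose sampling interval $\Delta_n$ decays polynomially. The theorem says that the exact log-likelihood is uniformly close to a delta expansion of high order, that the exact MLE is asymptotically normal and efficient, and that the delta-expansion estimator of order $K$ is equivalent to it when $n\Delta_n^{K+1}\to0$. Our proof uses no heat kernel bounds and no Malliavin calculus. The delta expansion is Taylor's formula for the characteristic function, and the same formula, applied to a short final piece of the sampling interval, provides the decay needed for Fourier inversion. One expansion of the contrast, valid on the whole parameter space, then gives the rates and the limit law without a preliminary proof of consistency. The assumptions are weaker than the original ones, and the required order of expansion no longer depends on the dimension or the ellipticity ratio.
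\end{abstract}

\section{Introduction}

The likelihood of a discretely observed diffusion is a product of transition densities for which there is usually no formula. Explicit expansions, such as those of \citet{AitSahalia2002}, \citet{Li2013} and \citet{YCW2019}, are used in its place, and the resulting estimators are justified by their closeness to the exact MLE. For multivariate models sampled at high frequency, the asymptotic theory of the exact MLE itself was obtained only recently, in Theorem~1 of \citet{Nguyen2026}.

His proof, the only one we know of, has two long parts. The analytic part bounds the error of the delta expansion by a singular Duhamel integral, which is controlled with the Gaussian density and gradient estimates of \citet{MenozziPesceZhang2021}. The statistical part proves consistency in two stages, one for each time scale, and then analyzes a truncated score and the Hessian. This paper replaces both parts by shorter and more elementary arguments.

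\paragraph{Setting.}
There are $n$ observations at spacing $\Delta_n$, with $n\Delta_n\to\infty$ and $\Delta_n\le Cn^{-a}$ for some $a\in(0,1)$. The diffusion is ergodic and elliptic, and its coefficients are smooth and Lipschitz.

\paragraph{The main idea.}
We keep Nguyen's plan of comparing the exact likelihood with an expansion of high order, and we carry out the comparison in Fourier space. There the recursion that defines the delta expansion is just repeated differentiation in time, so Taylor's formula gives an error bound at once. That bound is useful only at frequencies that are not too large for the time step. But every frequency is of moderate size for a sufficiently short step. Conditioning on the path up to such a final step, and using the same bound again, shows that the characteristic function decays faster than any power. Fourier inversion completes the argument.

On the statistical side, we expand the contrast first in the drift parameter and then in the diffusion parameter. The remainder is negligible compared with the squared normalized distance to the true value, on the entire parameter space. The rates of convergence can then be read off from a single inequality.

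\paragraph{Contributions.}
\begin{enumerate}[leftmargin=*,itemsep=3pt]
\item \emph{A short proof of the full theorem} (Theorem~\ref{thm:mle}). All three parts follow from two lemmas and two propositions, proved below. The outside tools are It\^o's formula, the usual moment bounds for Lipschitz equations, Fourier inversion, the Burkholder and Sobolev inequalities, and the martingale central limit theorem.
\item \emph{A slightly stronger statement.} The two log-likelihoods are uniformly close as soon as $K+1>2/a$. The original threshold is $2(1+m\Lambda)/a$, where $m$ is the dimension and $\Lambda$ the ellipticity ratio. The volatility need not be bounded.
\item \emph{Proportional volatility} (Theorem~\ref{thm:lin}). The version of the theorem for heavy-tailed models follows by a change of units, without localization or the Harnack inequality.
\end{enumerate}

\paragraph{Related literature.}
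The theorem is due to \citet{Nguyen2026}. From his paper we also take the comparison of densities at the most extreme increment, and the use of $\int p^{(K,\Delta)}=1$ to bound the bias of the score. The expansion, and the fact that its coefficients vanish to high order at the starting point, are due to \citet{YCW2019}. Other error bounds for such expansions rest on Malliavin calculus \citep{Li2013} or on prior estimates of the transition density \citep{IguchiBeskos2025}.

The device of bounding a characteristic function through a final time step adapted to the frequency is that of \citet{FournierPrintems2010}, who use one Euler step to prove absolute continuity in dimension one. \citet{Romito2018} notes that better approximations of the final step give more regularity, and \citet{BallyCaramellino2017} develop a general interpolation method of this kind. Our observation is that the expansion to be proved can itself serve as the final-step approximation, at every order. Separating low from high frequencies is the classical route to Edgeworth expansions \citep[Ch.~XVI]{Feller1971}, and characteristic functions are expanded around a frozen generator in \citet{PagliaraniPascucciRiga2013}.

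For scalar diffusions, the exact MLE is studied by \citet{DacunhaCastelleFlorensZmirou1986}, \citet{AitSahalia2002} and \citet{ChangChen2011}. Local asymptotic normality (LAN) in the multivariate case is due to \citet{Gobet2002}; see \citet{NingShimizu2026} for a recent result with degenerate volatility. Our uniform laws of large numbers are of the standard kind found in \citet{Kessler1997} and \citet{Yoshida2011}.

Sections~\ref{sec:setup} and \ref{sec:ass} give the definitions and assumptions, Section~\ref{sec:main} states the results, and Section~\ref{sec:disc} closes with comments. The appendices contain the proofs.

\section{The delta expansion and the estimator}\label{sec:setup}

\paragraph{Model and notation.}
Let $X$ solve, in $\R^m$,
\[
dX_t=\mu(X_t;\alpha)\,dt+\sigma(X_t;\beta)\,dW_t,\qquad \nu=\sigma\sigma^\T,\qquad\theta=(\alpha,\beta)\in\Theta .
\]
The data $x_i=X_{i\Delta}$, $0\le i\le n$, are generated under $\theta_0=(\alpha_0,\beta_0)$, and $\E_{i-1}$ denotes conditional expectation given the path up to time $(i-1)\Delta$. Here $\Delta=\Delta_n\le1$. Put $\eps=\sqrt\Delta$ and $\jb{x}=(1+|x|^2)^{1/2}$. For the process started at $x$ under $\theta$, with expectation $\E_x$, let $f(z;x,\theta)$ be the density of the standardized increment
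\[
Z=\eps^{-1}\big(X_\Delta-x-\Delta\mu(x;\alpha)\big).
\]
With $z_i(\alpha)=\eps^{-1}(x_i-x_{i-1}-\Delta\mu(x_{i-1};\alpha))$ and $\log0=-\infty$, the exact log-likelihood given $x_0$ is
\[
\ell_n(\theta)=\sum_{i=1}^n\log\big[\eps^{-m}f(z_i(\alpha);x_{i-1},\theta)\big].
\]

\paragraph{The delta expansion.}
Fix $x$ and $\theta$, and let $\cA=\mu(y)^\T\nabla+\frac12\tr(\nu(y)\nabla^2)$ be the generator, acting on the variable $y$. For $\zeta\in\mathbb C^m$ define
\begin{equation}\label{eq:L}
\cL w=\cA w+\zeta^\T\nu(y)\nabla w+\zeta^\T\big(\mu(y)-\mu(x)\big)w+\tfrac12\zeta^\T\big(\nu(y)-\nu(x)\big)\zeta\,w,
\end{equation}
and write $(\cL^j1)(y)=\sum_hw_{j,h}(y)\zeta^h$, a finite sum over multi-indices $h$. Comparing coefficients of $\zeta^h$ in $\cL^{j+1}1=\cL(\cL^j1)$ gives exactly the recursion of \citet{YCW2019}, with the centering $\mu(x;\alpha)$ used in \citet[Section~2 and Appendix~B]{Nguyen2026}.

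Let $\phi=\phi(z;\nu(x;\beta))$ be the centered Gaussian density with covariance $\nu(x;\beta)$, and let $H_h=(-1)^{|h|}\phi^{-1}\partial_z^h\phi$. The expansion of order $K\ge0$ is
\begin{equation}\label{eq:delta}
f_K=\phi\,(1+R_K),\qquad R_K=\sum_{k=1}^K\eps^kC_k,\qquad C_k=\sum_{j=\lceil(k+1)/2\rceil}^{2k}\frac1{j!}\sum_{|h|=2j-k}w_{j,h}(x)H_h .
\end{equation}
In the original variables, the approximate transition density is $p^{(K,\Delta)}=\eps^{-m}f_K$.

\paragraph{The estimator.}
Following \citet{Nguyen2026}, let $\hat\theta^{(K)}_n$ be a measurable maximizer over $\Theta$ of
\[
\ell^{(K)}_n(\theta)=\sum_{i=1}^n\Big[\log(\eps^{-m}\phi)+\log\max\{1+R_K,\tfrac12\}\Big]\big(z_i(\alpha);x_{i-1},\theta\big).
\]

\section{Assumptions}\label{sec:ass}

\begin{assumption}[parameters and smoothness]\label{A:smooth}
$\Theta=\Theta_\alpha\times\Theta_\beta$, each factor being the closure of a bounded open convex set, and $\theta_0$ is an interior point. The coefficients $\mu$ and $\sigma$ are $C^\infty$ in $(x,\theta)$. Uniformly in $\theta$, they are Lipschitz in $x$, and each of their partial derivatives has polynomial growth in $x$.
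\end{assumption}

\begin{assumption}[ellipticity]\label{A:ell}
For some $\lambda>0$ and $\Lambda\ge1$, and all $x$ and $\beta$, we have $\nu(x;\beta)\ge\lambda I$ and $\nu(x;\beta_0)\le\Lambda\,\nu(x;\beta)$.
\end{assumption}

\begin{assumption}[ergodicity and moments]\label{A:erg}
Under $\theta_0$: (i) there is a probability $\pi$ such that $T^{-1}\int_0^Tg(X_t)\,dt\to\int g\,d\pi$ almost surely whenever $g\in L^1(\pi)$; (ii) $\sup_{t\ge0}\E|X_t|^p<\infty$ for all $p\geq1$.
\end{assumption}

\begin{assumption}[identifiability]\label{A:id}
The equality $\mu(\cdot;\alpha)=\mu(\cdot;\alpha_0)$ holds $\pi$-a.e.\ only for $\alpha=\alpha_0$, and $\nu(\cdot;\beta)=\nu(\cdot;\beta_0)$ holds $\pi$-a.e.\ only for $\beta=\beta_0$. The matrix $\Gamma=\mathrm{diag}(\Gamma_\alpha,\Gamma_\beta)$ is positive definite, where, at $\theta_0$,
\[
\Gamma_\alpha=\int(\partial_\alpha\mu)^\T\nu^{-1}\partial_\alpha\mu\,d\pi,\qquad(\Gamma_\beta)_{jk}=\frac12\int\tr\big(\nu^{-1}\partial_{\beta_j}\nu\,\nu^{-1}\partial_{\beta_k}\nu\big)\,d\pi .
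\]
\end{assumption}

Each of these is implied by the assumption with the same number in \citet{Nguyen2026}. In particular, his condition $\lambda_{\min}I\le\nu\le\lambda_{\max}I$ gives Assumption~\ref{A:ell} with $\Lambda=\lambda_{\max}/\lambda_{\min}$. Our conditions also admit volatility of intermediate growth, as in $dX_t=-\alpha X_t\,dt+\beta(1+X_t^2)^{1/4}dW_t$, which that paper excludes.

\section{Main results}\label{sec:main}

\subsection{A uniform bound on the expansion error}

\begin{proposition}[expansion error]\label{prop:unif}
Under Assumptions~\ref{A:smooth} and \ref{A:ell}, $Z$ has a density $f$ that is continuous in $(z,x,\theta)$. For all $K\ge0$ and $p\ge0$ there are $C$ and $r$ such that, for all $x$, $\theta$ and $\eps\in(0,1]$,
\[
\sup_z|f-f_K|+\int\jb{z}^p|f-f_K|\,dz\le C\jb{x}^r\eps^{K+1}.
\]
\end{proposition}

The first term controls the likelihood at the observations. The second controls all the conditional moments and tail probabilities that we need to compute. The proof is in Appendix~\ref{app:prop}.

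\subsection{The exact MLE}

Let $D_n=\mathrm{diag}(\sqrt{n\Delta_n}\,I,\sqrt n\,I)$, with blocks corresponding to $\alpha$ and $\beta$. Put $z_i=z_i(\alpha_0)$, and define the centered Euler score\footnote{\citet{Nguyen2026} multiplies $s^0_i$ by the indicator of an event $A_i$ before centering, where $\max_i\Pb(A_i^c)\to0$. The two versions of $S_n$ differ by a martingale whose second moment is at most $\max_i\E[|s_i^0|^2\mathbf 1_{A_i^c}]\to0$, so they are interchangeable.}
\[
S_n=\frac1{\sqrt n}\sum_{i=1}^n\big(s^0_i-\E_{i-1}s^0_i\big),\qquad s^0=\Big((\partial_\alpha\mu)^\T\nu^{-1}z,\ \partial_\beta\log\phi\Big)\Big|_{\theta_0},\qquad s_i^0=s^0(z_i,x_{i-1}).
\]
Since $e^{\ell_n}$ is continuous on the compact set $\Theta$, a measurable maximizer of $\ell_n$ exists \citep[Lemma~2]{Jennrich1969}.

\begin{theorem}[exact MLE]\label{thm:mle}
Let Assumptions~\ref{A:smooth}--\ref{A:id} hold, with $n\Delta_n\to\infty$ and $\Delta_n\le Cn^{-a}$ for some $a\in(0,1)$. Let $\hat\theta_n$ be measurable and satisfy $\ell_n(\hat\theta_n)\ge\sup_\Theta\ell_n-o_\Pb(1)$.
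\begin{enumerate}[label=(\alph*),nosep]
\item For every $K\ge0$, $\sup_\Theta|\ell_n-\ell_n^{(K)}|=O_\Pb(n\Delta_n^{(K+1)/2})$. In particular, this supremum is $o_\Pb(1)$ if $K+1>2/a$.
\item $\hat\theta_n$ is consistent, and $D_n(\hat\theta_n-\theta_0)=\Gamma^{-1}S_n+o_\Pb(1)\toD N(0,\Gamma^{-1})$.
\item If $K\ge1$ and $n\Delta_n^{K+1}\to0$, then $D_n(\hat\theta_n^{(K)}-\hat\theta_n)\toP0$.
\end{enumerate}
\end{theorem}

This contains Theorem~1 of \citet{Nguyen2026}. The proof (Appendix~\ref{app:mle}) also gives LAN.

\begin{corollary}[local asymptotic normality]\label{cor:lan}
In the setting of Theorem~\ref{thm:mle}, $S_n\toD N(0,\Gamma)$ and, uniformly for bounded $u$,
\[
\ell_n(\theta_0+D_n^{-1}u)-\ell_n(\theta_0)=u^\T S_n-\tfrac12u^\T\Gamma u+o_\Pb(1).
\]
\end{corollary}

The estimators in (b) and (c) are therefore asymptotically linear in the central sequence of a LAN experiment, which is the H\'ajek--Le Cam criterion for efficiency \citep[Ch.~6]{LeCamYang2000}.

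\subsection{The delta-expansion contrast}

Let $\delta(x,\alpha)=\mu(x;\alpha)-\mu(x;\alpha_0)$ and $A(x,\beta)=\nu(x;\beta)^{-1}\nu(x;\beta_0)$, and define
\[
U(\alpha)=\frac12\int\delta^\T\nu(x;\beta_0)^{-1}\delta\,d\pi,\qquad V(\beta)=\frac12\int\big(\tr A-\log\det A-m\big)\,d\pi .
\]
These are averaged Kullback--Leibler divergences between Gaussian laws. They are smooth and nonnegative, and by Assumption~\ref{A:id} they vanish only at $\alpha_0$ and $\beta_0$, where their Hessians are $\Gamma_\alpha$ and $\Gamma_\beta$. Write $u=D_n(\theta-\theta_0)$ and $Q_n(\theta)=n\Delta_nU(\alpha)+nV(\beta)$. By compactness there is $c>0$ such that
\begin{equation}\label{eq:Q}
Q_n(\theta)\ge c|u|^2\ \text{ on }\Theta,\qquad Q_n(\theta)=\tfrac12u^\T\Gamma u+o(1)\ \text{ uniformly for bounded }u .
\end{equation}

\begin{proposition}[global expansion]\label{prop:glob}
Let Assumptions~\ref{A:smooth}--\ref{A:id} hold, with $K\ge1$, $n\Delta_n\to\infty$ and $n\Delta_n^{K+1}\to0$. Then $S_n\toD N(0,\Gamma)$ and
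\[
\ell^{(K)}_n(\theta)-\ell^{(K)}_n(\theta_0)=u^\T S_n-Q_n(\theta)+o_\Pb(1)\,(1+|u|^2),
\]
where the $o_\Pb(1)$ term is uniform over all $\theta\in\Theta$.
\end{proposition}

Because the expansion is global, no localization near $\theta_0$ is needed before it is used. It is proved in Appendix~\ref{app:glob}.

\subsection{Volatility of linear growth}

When the volatility is proportional to the size of the state, $\pi$ may have only finitely many moments. The following is the part of \citet[Theorem~6]{Nguyen2026} that extends his Theorem~1 to this case.

\begin{theorem}[proportional volatility]\label{thm:lin}
Suppose that $\nu(x;\beta)\ge\lambda\jb{x}^2I$, and that $|\partial_x^b\partial_\theta^{b'}\mu|+|\partial_x^b\partial_\theta^{b'}\sigma|\le C_{b,b'}\jb{x}^{1-|b|}$ for all multi-indices $b,b'$. Then Theorem~\ref{thm:mle} and Corollary~\ref{cor:lan} hold without Assumption~\ref{A:erg}(ii).
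\end{theorem}

The proof is in Appendix~\ref{app:lin}.

\section{Conclusion}\label{sec:disc}

The asymptotic theory of the exact MLE needs no prior information about the transition density. Its existence, its continuity and its expansion all come from one Taylor formula, used at two time scales. We have not revisited the bias formula or the convergence of moments in \citet{Nguyen2026}. Like his proof, ours requires polynomial decay of $\Delta_n$, and it does not settle his conjecture that this condition can be dropped.

\appendix

\section{Preliminary lemmas}\label{app:prelim}

The constants $C$ and $r$ may vary between occurrences, but never depend on $x$, $\theta$, $\eps$, $i$ or $n$. We use the following textbook facts.
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item Under Assumption~\ref{A:smooth}, the Burkholder--Davis--Gundy and Gronwall inequalities show that $X_t$ is $L^2$-continuous in $(x,\theta)$, and that
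\begin{equation}\label{eq:mom}
\E_x|X_t-x|^p\le C\jb{x}^pt^{p/2}\qquad(t\le1,\ p\ge1).
\end{equation}
Hence $\E_x|Z|^p\le C\jb{x}^p$. Under Assumption~\ref{A:erg}, every moment of $(z_i,x_{i-1})$ is thus bounded uniformly in $i$ and $n$.
\item For martingale differences $d_i$ and $p\ge2$, Burkholder's inequality gives $\E|\sum_{i\le n}d_i|^p\le Cn^{p/2}\max_i\E|d_i|^p$.
\item If an array of martingale differences has bounded fourth moments and $n^{-1}\sum_i\E_{i-1}d_id_i^\T\toP\Gamma$, then $n^{-1/2}\sum_id_i\toD N(0,\Gamma)$ \citep[Cor.~3.1]{HallHeyde1980}.
\item For $M\in C^1(\Theta)$ and $p>\dim\Theta$, Sobolev's inequality gives $\sup_\Theta|M|^p\le C\int_\Theta(|M|^p+|\partial_\theta M|^p)\,d\theta$ \citep[Thm.~4.12]{AdamsFournier2003}.
\end{itemize}

The first lemma contains all the algebra that we need.

\begin{lemma}[structure of the coefficients]\label{lem:struct}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
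\item For $j\ge1$, $w_{j,h}=0$ unless $1\le|h|\le2j$. Each $w_{j,h}(y)$ is a polynomial in the entries of $\mu(y)-\mu(x)$, $\nu(y)-\nu(x)$, $\partial^b\mu(y)$ and $\partial^b\nu(y)$, $|b|\ge0$, in which every monomial has at least $2|h|-3j$ factors taken from $\nu(y)-\nu(x)$.
\item $\int C_k\phi\,dz=0$ for all $k\ge1$, so that $\int f_K\,dz=1$. Moreover, $C_1$ does not depend on $\alpha$, and $\int zC_1\phi\,dz=\int(\nabla_zC_1)\phi\,dz=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $\cL$ raises the degree in $\zeta$ by at most two, and $\cL^j1=\cA^j1=0$ at $\zeta=0$. For the second claim, use induction on $j$. The four terms of \eqref{eq:L} change $2|h|-3j$ by $-3$, $-1$, $-1$ and $+1$. They change the number of factors from $\nu(y)-\nu(x)$ by at least $-2$, $-1$, $0$ and $+1$, respectively.

(b) Integration by parts shows that $H_h\phi$ integrates to zero against polynomials of degree less than $|h|$. Only indices with $|h|\ge1$ occur in $C_k$, which gives the first claim. The pairs $(j,|h|)$ in $C_1$ are $(1,1)$ and $(2,3)$. At $y=x$ we have $\cL1=0$, and the cubic part of $\cL^21$ is $\frac12\zeta^\T\nu\nabla(\zeta^\T\nu\zeta)$. So $C_1$ is a combination of the $H_h$ with $|h|=3$, with coefficients that involve only $\nu$. Finally, $\int(\nabla_zC_1)\phi\,dz=\nu^{-1}\int zC_1\phi\,dz=0$.
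\end{proof}

Call a function $g(z,x,\theta)$, possibly depending on $\eps$, \emph{tame} if it is $C^\infty$ and if it and each of its partial derivatives satisfy a bound $C\jb{z}^r\jb{x}^r$. The functions $\mu$, $\sigma$, $\nu^{-1}$, $\log\phi$ and $C_k$ are tame. Tameness is preserved by sums, products and derivatives, by the shift $z\mapsto z-\eps\delta$, and by composition with a smooth function all of whose derivatives are bounded. For tame $g$ write
\[
g_i=g(z_i,x_{i-1},\theta),\qquad\bar g(x,\theta)=\int g(z,x,\theta)\,\phi(z;\nu(x;\beta_0))\,dz,\qquad Pg(\theta)=\int\bar g(x,\theta)\,\pi(dx).
\]
The last integral is finite, because $\pi$ has all moments: apply Assumption~\ref{A:erg} to $\min(|x|^p,M)$ and let $M\to\infty$. By dominated convergence, $P$ and $\E_{i-1}$ commute with $\partial_\theta$.

\begin{lemma}[averages]\label{lem:avg}
Let Assumptions~\ref{A:smooth}--\ref{A:erg} hold, with $\Delta_n\to0$ and $n\Delta_n\to\infty$, and let $g$ be tame. Then, uniformly in $\theta\in\Theta$:
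\begin{enumerate}[label=(\alph*),nosep]
\item $\sum_i|g_i|=O_\Pb(n)$, and $\max_i|g_i|=O_\Pb(n^\gamma)$ for every $\gamma>0$;
\item $\sum_i(g_i-\E_{i-1}g_i)=O_\Pb(\sqrt n)$;
\item $n^{-1}\sum_i\bar g(x_{i-1},\theta)\toP Pg(\theta)$, if $g$ does not depend on $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every moment of $\sup_\theta|g_i|$ is bounded. Apply Markov's inequality, together with a union bound for the maximum.

(b) The sum and its $\theta$-derivative have $p$th moments $O(n^{p/2})$ by Burkholder's inequality. Sobolev's inequality transfers this bound to the supremum over $\Theta$.

(c) The function $\bar g$ is tame, being the mean of $g(\sigma(x;\beta_0)G,x,\theta)$ for a standard Gaussian vector $G$. By \eqref{eq:mom}, $\E|\bar g(X_t,\theta)-\bar g(x_{i-1},\theta)|\le C\eps$ for $(i-1)\Delta\le t\le i\Delta$. So the average differs from $(n\Delta)^{-1}\int_0^{n\Delta}\bar g(X_t,\theta)\,dt$ by $O_\Pb(\eps)$, and it converges for each $\theta$. By (a), it is Lipschitz in $\theta$ with constant $O_\Pb(1)$, so the convergence is uniform.
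\end{proof}

\section{Proof of Proposition~\ref{prop:unif}}\label{app:prop}

Let $\psi_{\eps,x}(\eta)=\E_xe^{\ii\eta^\T Z}$, and write $\hat g(\eta)=\int e^{\ii\eta^\T z}g(z)\,dz$. Since $\widehat{H_h\phi}=(\ii\eta)^h\hat\phi$ and $\hat\phi\le e^{-\lambda|\eta|^2/2}$, we have, for all $K$ and $M$,
\begin{equation}\label{eq:gauss}
|\hat f_K(\eta)|\le C\jb{x}^r\jb{\eta}^{-M}.
\end{equation}

\paragraph{Step 1: Taylor's formula.}
We show that, for every $K$ and $\eta$,
\begin{equation}\label{eq:low}
|\psi_{\eps,x}(\eta)-\hat f_K(\eta)|\le C\jb{x}^r\eps^{K+1}\jb{\eta}^{4K+4}.
\end{equation}
Put $\zeta=\ii\eta/\eps$ and, for $0\le t\le\Delta$,
\[
E_t=\exp\Big\{\zeta^\T\big(X_t-x-t\mu(x)\big)+\tfrac12(\Delta-t)\,\zeta^\T\nu(x)\zeta\Big\}.
\]
Then $|E_t|\le1$, $E_0=\hat\phi(\eta)$ and $E_\Delta=e^{\ii\eta^\T Z}$. If $w$ is smooth with derivatives of polynomial growth, It\^o's formula gives $\frac{d}{dt}\E_x[w(X_t)E_t]=\E_x[(\cL w)(X_t)E_t]$. The $j$th derivative of $t\mapsto\E_xE_t$ is therefore $\E_x[(\cL^j1)(X_t)E_t]$. Taylor's formula of order $N=2K+2$ yields
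\[
\Big|\psi_{\eps,x}(\eta)-\hat\phi(\eta)\sum_{j<N}\frac1{j!}\sum_h\eps^{2j-|h|}w_{j,h}(x)(\ii\eta)^h\Big|
\le\jb{\eta}^{2N}\sum_h\eps^{2N-|h|}\sup_{t\le\Delta}\E_x|w_{N,h}(X_t)| .
\]
We have $|\nu(y)-\nu(x)|\le C(\jb{x}+\jb{y})|y-x|$. So Lemma~\ref{lem:struct}(a) and \eqref{eq:mom} bound the last expectation by $C\jb{x}^r\eps^{(2|h|-3N)_+}$. Since
\[
2N-|h|+(2|h|-3N)_+=\max\{2N-|h|,\ |h|-N\}\ge N/2=K+1,
\]
the right-hand side obeys the bound in \eqref{eq:low}.

On the left, the term $j=0$ is $\hat\phi$. For $j\ge1$, Lemma~\ref{lem:struct}(a) shows that $w_{j,h}(x)\neq0$ requires $1\le|h|\le3j/2$. With $k=2j-|h|$, this reads $(k+1)/2\le j\le2k$. The terms with $k\le K$ therefore add up to $\hat f_K$, by \eqref{eq:delta}, and each remaining term carries a factor $\eps^{K+1}$. This proves \eqref{eq:low}.

\paragraph{Step 2: high frequencies.}
We show that, for every $M$,
\begin{equation}\label{eq:high}
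|\psi_{\eps,x}(\eta)|\le C\jb{x}^r|\eta|^{-M}\qquad\text{whenever }|\eta|\ge\eps^{-1/8}.
\end{equation}
Put $\xi=\eta/\eps$ and $\tau=|\xi|^{-8/9}$, so that $\tau\le\eps$ and $|\tau\xi|=\tau^{-1/8}$. Apply \eqref{eq:low} and \eqref{eq:gauss} to a step of length $\tau^2$ from an arbitrary point $y$. For every $K$,
\[
\big|\E_ye^{\ii\xi^\T X_{\tau^2}}\big|=|\psi_{\tau,y}(\tau\xi)|\le C\jb{y}^r\tau^{(K+1)/2}.
\]
By the Markov property at time $\Delta-\tau^2$ and \eqref{eq:mom},
\[
|\psi_{\eps,x}(\eta)|=\big|\E_xe^{\ii\xi^\T X_\Delta}\big|\le C\,\E_x\jb{X_{\Delta-\tau^2}}^r\,\tau^{(K+1)/2}\le C\jb{x}^r\tau^{(K+1)/2}.
\]
As $\tau\le|\eta|^{-8/9}$ and $K$ is arbitrary, \eqref{eq:high} follows.

\paragraph{Step 3: inversion.}
By \eqref{eq:high}, $\psi_{\eps,x}$ is integrable, so $Z$ has a density given by Fourier inversion. It is continuous in $(z,x,\theta)$ by dominated convergence. Take $J>K+m$. Use \eqref{eq:low} at order $J$ on $\{|\eta|\le\eps^{-1/8}\}$, and use \eqref{eq:gauss} and \eqref{eq:high} with $M=4J+4$ on the complement. This gives
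\[
\sup_z|f-f_J|\le\int|\psi_{\eps,x}-\hat f_J|\,d\eta\le C\jb{x}^r\eps^{(J+1)/2-m/8}.
\]
Splitting at $|z|=1/\eps$,
\[
\int\jb{z}^p|f-f_J|\,dz\le C\eps^{-p-m}\sup_z|f-f_J|+\eps^{K+1}\int\jb{z}^{p+K+1}(f+|f_J|)\,dz,
\]
and the last integral is at most $C\jb{x}^r$ by \eqref{eq:mom}. For $J$ large enough, $f-f_J$ thus satisfies the bound of the proposition. So does $f_J-f_K=\phi\sum_{K<k\le J}\eps^kC_k$, and the triangle inequality completes the proof. \qed

\section{Proof of Proposition~\ref{prop:glob}}\label{app:glob}

All stochastic bounds in this appendix are uniform in $\theta\in\Theta$. Proposition~\ref{prop:unif} with $K=0$ gives $|\E_{i-1}g_i-\bar g(x_{i-1},\theta)|\le C\eps\jb{x_{i-1}}^r$ for tame $g$. By Lemma~\ref{lem:avg}, if $g$ does not depend on $\eps$, then
\begin{equation}\label{eq:lln}
\frac1n\sum_i\E_{i-1}g_i\toP Pg,\qquad\frac1n\sum_ig_i\toP Pg .
\end{equation}
Proposition~\ref{prop:unif} with $K=1$ and Lemma~\ref{lem:struct}(b) give $|\E_{i-1}z_i|\le C\eps^2\jb{x_{i-1}}^r$. Since $n\eps^2\to\infty$, every tame $g$ that is linear in $z$ therefore satisfies
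\begin{equation}\label{eq:lin}
\sum_ig_i=O_\Pb(\sqrt n+n\eps^2)=o_\Pb(n\eps).
\end{equation}

\paragraph{Step 1: a smooth contrast.}
Fix $\chi\in C_c^\infty(\R)$ with $\chi(t)=\log(1+t)$ for $|t|\le\frac14$. Define
\[
R=R_K(z-\eps\delta;x,\theta),\qquad l=\log\phi(z-\eps\delta;\nu)+\chi(R),\qquad L_n(\theta)=\sum_il_i .
\]
Both $R/\eps$ and $l$ are tame. Because $\eps$ decays polynomially, Lemma~\ref{lem:avg}(a) gives $\max_i|R(z_i,x_{i-1},\theta)|\toP0$. Also $z_i(\alpha)=z_i-\eps\delta(x_{i-1},\alpha)$. So, with probability tending to one, $\ell_n^{(K)}=L_n-nm\log\eps$ on all of $\Theta$, and it suffices to expand $L_n$.

Taylor's formula in $\eps$ gives $l=l^0+\eps l^1+\eps^2l^2+\eps^3l^3$, where $l^3$ is tame and
\[
l^0=\log\phi(z;\nu),\qquad l^1=\delta^\T\nu^{-1}z+C_1,\qquad l^2=-\tfrac12\delta^\T\nu^{-1}\delta-\delta^\T\nabla_zC_1+C_2\mathbf 1_{K\ge2}-\tfrac12C_1^2 .
\]
By Lemma~\ref{lem:struct}(b), $\partial_\alpha l^1$ is linear in $z$, and $Pl^2(\alpha,\beta_0)=-U(\alpha)+\mathrm{const}$. Moreover, $l^0$ is free of $\alpha$ and $Pl^0=-V(\beta)+\mathrm{const}$. Hence \eqref{eq:lln}, \eqref{eq:lin} and Lemma~\ref{lem:avg}(a) give
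\begin{equation}\label{eq:hess}
\frac{\partial_\alpha^2L_n(\alpha,\beta_0)}{n\eps^2}\toP-\partial^2U(\alpha),\qquad\frac{\partial_\alpha\partial_\beta L_n(\theta)}{n\eps}\toP0,\qquad\frac{\partial_\beta^2L_n(\theta)}{n}\toP-\partial^2V(\beta).
\end{equation}

\paragraph{Step 2: expansion in $\alpha$, then in $\beta$.}
Put $\alpha'=\alpha-\alpha_0$ and $\beta'=\beta-\beta_0$. The functions $U$ and $V$ vanish at $\alpha_0$ and $\beta_0$ together with their gradients. Integrating \eqref{eq:hess} along segments of the convex set $\Theta$, we obtain
\begin{align*}
L_n(\alpha,\beta_0)-L_n(\theta_0)&=\alpha'^\T\partial_\alpha L_n(\theta_0)-n\eps^2U(\alpha)+o_\Pb(n\eps^2)|\alpha'|^2,\\
L_n(\alpha,\beta)-L_n(\alpha,\beta_0)&=\beta'^\T\partial_\beta L_n(\alpha,\beta_0)-nV(\beta)+o_\Pb(n)|\beta'|^2,\\
\partial_\beta L_n(\alpha,\beta_0)&=\partial_\beta L_n(\theta_0)+o_\Pb(n\eps)|\alpha'| .
\end{align*}
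Since $|u|^2=n\eps^2|\alpha'|^2+n|\beta'|^2$, these combine to
\[
L_n(\theta)-L_n(\theta_0)=u^\T D_n^{-1}\partial_\theta L_n(\theta_0)-Q_n(\theta)+o_\Pb(1)|u|^2 .
\]

\paragraph{Step 3: the score.}
It remains to show that $D_n^{-1}\partial_\theta L_n(\theta_0)=S_n+o_\Pb(1)$ and that $S_n\toD N(0,\Gamma)$. The normalized score equals $n^{-1/2}\sum_is_i$, where $s=(\eps^{-1}\partial_\alpha l,\partial_\beta l)|_{\theta_0}$. By Step~1, $(s-s^0)/\eps$ is tame. So Lemma~\ref{lem:avg}(b) gives
\[
n^{-1/2}\sum_i(s_i-\E_{i-1}s_i)=S_n+O_\Pb(\eps).
\]
To bound the conditional means, let $F=f_K(z-\eps\delta;x,\theta)$. It integrates to one in $z$ for every $\theta$, so $\int\partial_\theta F\,dz=0$. At $\theta_0$ we have $F=f_K$ and
\[
f_K\,\partial_\theta l-\partial_\theta F=\phi\,\big[(1+R)\chi'(R)-1\big]\,\partial_\theta R .
\]
The bracket is bounded and vanishes for $|R|\le\frac14$, so its modulus is at most $C|R|^{K+1}$. As $R/\eps$ is tame, it follows that $|\int f_K\,\partial_\theta l\,dz|\le C\jb{x}^r\eps^{K+2}$, and hence $|\int sf_K\,dz|\le C\jb{x}^r\eps^{K+1}$. By Proposition~\ref{prop:unif}, the same bound holds with $f$ in place of $f_K$. Therefore
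\[
n^{-1/2}\sum_i\E_{i-1}s_i=O_\Pb(\sqrt n\,\eps^{K+1})=o_\Pb(1).
\]
Finally, under $N(0,\nu(x;\beta_0))$ the vector $s^0$ has mean zero, and its two blocks are odd and even in $z$. This gives $|\E_{i-1}s_i^0|\le C\eps\jb{x_{i-1}}^r$ and $P(s^0s^{0\T})=\Gamma$. By \eqref{eq:lln}, the conditional covariance of $S_n$ tends to $\Gamma$, and the martingale central limit theorem applies. \qed

\section{Proof of Theorem~\ref{thm:mle} and Corollary~\ref{cor:lan}}\label{app:mle}

\paragraph{Proof of (a).}
Fix an integer $J\ge K+(16\Lambda+2)/a$, so that $\eps^{J-K}\le Cn^{-8\Lambda-1}$. The map $t\mapsto\log\max\{1+t,\frac12\}$ is Lipschitz, and $(R_J-R_K)/\eps^{K+1}$ is tame. Lemma~\ref{lem:avg}(a) therefore gives $\sup_\Theta|\ell_n^{(J)}-\ell_n^{(K)}|=O_\Pb(n\eps^{K+1})$. It remains to compare $\ell_n$ with $\ell_n^{(J)}$.

Let $q=z^\T\nu(x;\beta_0)^{-1}z$. By Proposition~\ref{prop:unif} at $x=x_{i-1}$ and $\theta=\theta_0$,
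\[
\E_{i-1}\mathbf 1\{q_i>8\log n\}\le\int|f-f_J|\,dz+n^{-2}\int e^{q/4}|f_J|\,dz\le C\jb{x_{i-1}}^rn^{-2}.
\]
A union bound and Lemma~\ref{lem:avg}(a) show that, with probability tending to one, the following hold for all $i$ and $\theta$:
\[
q_i\le8\log n,\qquad\eps|\delta(x_{i-1},\alpha)|\le1,\qquad|R_J(z_i(\alpha);x_{i-1},\theta)|\le\tfrac12 .
\]
On this event the truncation in $\ell_n^{(J)}$ is inactive, and Assumption~\ref{A:ell} gives
\[
z_i(\alpha)^\T\nu(x_{i-1};\beta)^{-1}z_i(\alpha)\le16\Lambda\log n+2/\lambda .
\]
At the points $(z_i(\alpha);x_{i-1},\theta)$ we thus have $f_J\ge\phi/2\ge C^{-1}\jb{x_{i-1}}^{-m}n^{-8\Lambda}$. By Proposition~\ref{prop:unif},
\[
\max_i\sup_\theta\Big|\frac f{f_J}-1\Big|\le Cn^{8\Lambda}\eps^{J+1}\max_i\jb{x_{i-1}}^r\le C\eps^{K+1}n^{-1}\max_i\jb{x_{i-1}}^r=O_\Pb(\eps^{K+1}).
\]
Taking logarithms and summing over $i$ proves (a). \qed

\paragraph{Proof of (b), (c) and Corollary~\ref{cor:lan}.}
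Any $K$ with $K+1>2/a$ satisfies the hypotheses of Proposition~\ref{prop:glob}. By (a), its conclusion carries over to $\ell_n$. So if $\ell$ denotes either $\ell_n$ or one of the contrasts in (c), then, uniformly on $\Theta$,
\begin{equation}\label{eq:final}
\ell(\theta)-\ell(\theta_0)=u^\T S_n-Q_n(\theta)+o_\Pb(1)(1+|u|^2).
\end{equation}
Together with \eqref{eq:Q}, this proves the corollary.

Let $\tilde\theta$ maximize $\ell$ up to $o_\Pb(1)$, and put $\tilde u=D_n(\tilde\theta-\theta_0)$. Comparing $\tilde\theta$ with $\theta_0$ in \eqref{eq:final}, and using \eqref{eq:Q}, we get
\[
c|\tilde u|^2\le|S_n||\tilde u|+o_\Pb(1)(1+|\tilde u|^2).
\]
Hence $\tilde u=O_\Pb(1)$, and in particular $\tilde\theta$ is consistent. Now let $u_*=\Gamma^{-1}S_n=O_\Pb(1)$. The point $\theta_0+D_n^{-1}u_*$ lies in $\Theta$ with probability tending to one. Comparing $\tilde\theta$ with this point gives $(\tilde u-u_*)^\T\Gamma(\tilde u-u_*)\le o_\Pb(1)$, that is, $\tilde u=\Gamma^{-1}S_n+o_\Pb(1)$. For $\ell=\ell_n$ this is (b). Subtracting the expansions for $\ell_n^{(K)}$ and $\ell_n$ gives (c). \qed

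\section{Proof of Theorem~\ref{thm:lin}}\label{app:lin}

We measure increments in units of $\jb{x}$. That is, we replace $Z$, $z$, $\delta$ and $\sigma(x)$ by their quotients by $\jb{x}$, and accordingly $\nu(x)$ by $\nu(x)/\jb{x}^2$ and $w_{j,h}(x)$ by $w_{j,h}(x)/\jb{x}^{|h|}$. The corrections $C_k$ and the quantities $S_n$, $U$, $V$ and $\Gamma$ do not change. All log-likelihoods shift by the same amount, which is free of $\theta$. The new covariance lies between two positive multiples of $I$, and by \eqref{eq:mom} the moments of the new increment are bounded uniformly in $x$. We show that every weight $\jb{x}^r$ can now be replaced by $1$.

\paragraph{The expansion error.}
Let $\rho(y)=\jb{y}/\jb{x}+\jb{x}/\jb{y}$. For every real $p$ we have $|\cA\jb{y}^p|\le C\jb{y}^p$, so Gronwall's inequality gives $\E_x\rho(X_t)^r\le C$ for $t\le1$ and every $r$.

Assign degree $1-|b|$ to $\partial^b\mu$, degree $2-|b|$ to $\partial^b\nu$, and degrees $1$ and $2$ to the differences $\mu(y)-\mu(x)$ and $\nu(y)-\nu(x)$. By \eqref{eq:L} and induction, each monomial of $w_{j,h}$ has degree $|h|$. A factor of degree $d$ is bounded by $C\rho^r\jb{x}^d$. In addition, $|\nu(y)-\nu(x)|\le C\rho\jb{x}|y-x|$ and $|y-x|\le C\rho\jb{x}$. Lemma~\ref{lem:struct}(a) thus gives
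\[
\jb{x}^{-|h|}|w_{j,h}(y)|\le C\rho(y)^r\big(|y-x|/\jb{x}\big)^{(2|h|-3j)_+}.
\]
Step~1 of Appendix~\ref{app:prop}, with $\zeta=\ii\eta/(\eps\jb{x})$, now yields \eqref{eq:gauss} and \eqref{eq:low} without weights. In Step~2, the final step from $y$ is evaluated at the frequency $\tau\xi\jb{y}/\jb{x}$, whose norm is within a factor $\rho(y)$ of $\tau^{-1/8}$. Its bound becomes $C\rho(y)^r\tau^{(K+1)/2}$, and averaging over $y$ gives \eqref{eq:high} without a weight. Step~3 then proves Proposition~\ref{prop:unif} with $r=0$.

\paragraph{The statistical argument.}
Call $g$ tame if $|\partial_x^b\partial_{z,\theta}^{b'}g|\le C\jb{x}^{-|b|}\jb{z}^r$ for all $b,b'$. This class has the same closure properties as before. It contains the rescaled $\delta$, $\sigma$, $\nu^{-1}$ and $\log\phi$, and by the degree count it contains the $C_k$. Parts (a) and (b) of Lemma~\ref{lem:avg} now use only the moments of $z_i$.

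In part (c), $\bar g$ is bounded and $|\nabla_x\bar g|\le C/\jb{x}$. Hence $|\bar g(y,\theta)-\bar g(x,\theta)|\le C|y-x|/\jb{x}$, by the mean value theorem if $|y-x|\le\jb{x}/2$ and by boundedness otherwise. By \eqref{eq:mom}, the discretization error is again $O_\Pb(\eps)$, and Assumption~\ref{A:erg}(i) applies to the bounded function $\bar g$.

So Lemma~\ref{lem:avg} holds without Assumption~\ref{A:erg}(ii). Appendices~\ref{app:glob} and \ref{app:mle} used that assumption only to control powers of $\jb{x_{i-1}}$ and moments of $z_i$. They therefore apply as written, with the weights deleted. \qed

\end{document}
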